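\documentclass{iopconfser}

\usepackage{amsmath,amssymb}
\newcommand{\Op}{\hat{\mathcal O}}

\begin{document}

\title{Classical and hybrid systems in van Hove's representation: physical states, an error bound, and the interactions that preserve positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Hove's operators can serve both as classical observables and as generators, provided that their expectation values equal phase space averages. We determine when this condition can be met. For a classical system with $n$ degrees of freedom, we realize the underlying phase constraint exactly with density operators of rank $n+1$, and show that no smaller rank suffices. For hybrid systems, suitable initial states keep the two averages equal up to an explicit error of order $\sqrt{\hbar}$. Exact equality is much rarer. For a finite-level system with an analytic Hamiltonian $H(z)$, and for a particle in a bounded smooth potential, it persists if and only if the operators $H(z)$ at different phase space points commute. Otherwise every smooth classical state can be modified by a local canonical transformation so that an observable with values in $[0,1]$ acquires an arbitrarily negative expectation value in an arbitrarily short time. This answers the open question of whether the Koopman-van Hove wave equation preserves the sign of the classical density. The results are applied to the measurement of a qubit.
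\end{abstract}

\section{Introduction}

Koopman and von Neumann showed that classical evolution can be written as a unitary flow \cite{K1931}, and Sudarshan used this to couple classical and quantum systems \cite{S1976}. In their approach, observables and generators are different operators. Reginatto, Berm\'udez Manjarres and Ulbricht \cite{BRU2024,RBU2025} proposed to remove this duplication by means of van Hove's operators $\Op_F$ \cite{vH1951}. Their central result is that a constraint on the phase of the wavefunction leads to
\begin{equation}\label{central}
\langle\Op_F\rangle=\int dz\,\varrho\,F ,
\end{equation}
where $\varrho$ is the squared amplitude and $z=(\mathbf q,\mathbf p)$. They construct the phase for integrable systems and extend the formalism to hybrid systems. Their phase depends on the initial point of a trajectory, and the later versions of the theory implement it through weak equalities and square roots of delta functions \cite{UBR2026,RBU2026}. Gay-Balmaz and Tronci satisfy the same constraint with a von Neumann operator, but theirs is not positive \cite{GT2021}.

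The hybrid equation of motion is the quantum-classical wave equation of Bondar, Gay-Balmaz and Tronci \cite{BGT2019}, who define the classical density through the left side of Eq.~(\ref{central}). Whether this density stays non-negative was left as an open question in Ref.~\cite{GT2022}. Positivity is known for pure dephasing Hamiltonians \cite{GT2020}, and this was still the only proven case in May 2026 \cite{GT2026}. Positivity failures are known for the quantum-classical Liouville equation \cite{BT1988}, but that is a different evolution law.

After fixing the notation in Section~\ref{sec:ops}, we establish Eq.~(\ref{central}) in Section~\ref{sec:classical} for positive, normalizable states of optimal rank, without assuming integrability. In Section~\ref{sec:hybrid}, we bound the violation of Eq.~(\ref{central}) in hybrid systems and then prove our main result: the pure dephasing Hamiltonians are the \textit{only} ones for which either Eq.~(\ref{central}) or positivity survives. This holds for every choice of admissible classical states that respects canonical invariance. The longest proof is given in Appendix~\ref{app}.

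\section{The van Hove operators and the two densities of a state}\label{sec:ops}

\subsection{Covariant form of the operators}

We take $z\in\mathbb R^{2n}$, in units in which $\mathbf q$ and $\mathbf p$ have the same dimension, and sum over repeated indices. Let $\Omega^{ab}=\{z^a,z^b\}$, $F_a=\partial_aF$, $X_F^a=\Omega^{ab}F_b$ and $\mathcal A=\mathbf p\cdot d\mathbf q$. The van Hove operators are
\begin{equation}\label{vH}
\Op_F=F+X_F^a\Pi_a,\qquad \Pi_a=-i\hbar\partial_a-\mathcal A_a,\qquad [\Pi_a,\Pi_b]=-i\hbar\,\Omega^{ab},
\end{equation}
and they satisfy $[\Op_F,\Op_G]=i\hbar\Op_{\{F,G\}}$ \cite{vH1951}.

By a \textit{classical state} we mean a density operator $\sum_\alpha|\phi_\alpha\rangle\langle\phi_\alpha|$ of unit trace whose components form a smooth $\ell^2$-valued function $\phi(z)=(\phi_\alpha(z))$. A single wavefunction is the case of rank one. Writing $(\cdot,\cdot)$ for the inner product at fixed $z$, antilinear in the first argument, we define
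\begin{equation}\label{moments}
\varrho=(\phi,\phi),\qquad J_a=\mathrm{Re}\,(\phi,\Pi_a\phi),\qquad M_{ab}=\mathrm{Re}\,(\Pi_a\phi,\Pi_b\phi),\qquad \Delta=\int dz\,M_{aa}.
\end{equation}

\subsection{Expectation values and canonical transformations}

Unless stated otherwise, observables are smooth and have compact support. An integration by parts gives
\begin{equation}\label{expect}
\langle\Op_F\rangle=\int dz\,(\varrho F+X_F^aJ_a)=\int dz\,DF,
\end{equation}
where
\begin{equation}\label{D}
D=\varrho-\Omega^{ab}\partial_bJ_a=(n+1)\varrho+\mathbf p\cdot\nabla_p\varrho+i\hbar\,\Omega^{ab}(\partial_b\phi,\partial_a\phi)
\end{equation}
is the classical density of Ref.~\cite{BGT2019}. Thus Eq.~(\ref{central}) says that $D=\varrho$. For $\phi=\sqrt\varrho\,e^{i\sigma/\hbar}$ we have $J=\varrho\,(d\sigma-\mathcal A)$, so the constraint $\nabla_q\sigma=\mathbf p$, $\nabla_p\sigma=0$ of Ref.~\cite{RBU2025} reads $J=0$. As in Ref.~\cite{GT2021}, we impose it in this form on states of any rank. We call such states \textit{constrained}. They obey Eq.~(\ref{central}).

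We will also need the identity
\begin{equation}\label{product}
\langle\Op_F\Op_G\rangle=\int dz\,D\Big(FG+\frac{i\hbar}{2}\{F,G\}\Big)+\int dz\,M_{ab}X_F^aX_G^b .
\end{equation}
For real $F$ and $G$, its real part follows by expanding $\mathrm{Re}\,(\Op_F\phi,\Op_G\phi)$ and applying Eq.~(\ref{expect}) to $FG$. Its imaginary part is the commutation relation. It extends to complex functions by bilinearity, and only one of the two functions needs compact support.

A canonical transformation $\Phi$ acts on states by
\begin{equation}\label{action}
\phi^\Phi=e^{i\gamma/\hbar}\,\phi\circ\Phi,\qquad d\gamma=\mathcal A-\Phi^*\mathcal A .
\end{equation}
In particular, the evolution generated by $\Op_H$ is the action of the inverse Hamiltonian flow \cite{vH1951}. Since $\Pi_a\phi^\Phi=e^{i\gamma/\hbar}\,\partial_a\Phi^b\,(\Pi_b\phi)\circ\Phi$, the quantities $\varrho$, $D$, $J$ and $M$ are pulled back by $\Phi$ as scalars and covariant tensors.

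\section{Classical mechanics with normalizable states}\label{sec:classical}

\subsection{Why a single wavefunction is not enough}

The equation $d\sigma=\mathcal A$ has no solution on an open set, because $d\mathcal A\ne0$ \cite{GT2021}. Dropping the constraint does not rescue Eq.~(\ref{central}) for a wavefunction of Schwartz class. Take $F=\varrho$. The last term of Eq.~(\ref{D}) contributes $\frac{i\hbar}{4}\int dz\,\{\phi^2,\bar\phi^2\}=0$, and therefore
\begin{equation}
\langle\Op_\varrho\rangle=\Big(1+\frac n2\Big)\int dz\,\varrho^2 ,
\end{equation}
whatever the phase may be.

\subsection{Density operators that satisfy the constraint}

\noindent\textbf{Result 1.} \textit{Let $\varrho=R^2$ be a probability density, with $R$ real and smooth.}
\begin{enumerate}
\item \textit{There is a constrained state of rank $n+1$ with density $\varrho$. No constrained state has smaller rank.}
\item \textit{Among constrained states with density $\varrho$, the minimum of $\Delta$ is attained and equals}
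\begin{equation}\label{Dmin}
\Delta_{\min}=n\hbar+\hbar^2\int dz\,|\nabla R|^2 .
\end{equation}
\item \textit{Under any Hamiltonian with a complete flow, a constrained state remains constrained, and Eq.~(\ref{central}) holds at all times with $\varrho$ solving the Liouville equation.}
\end{enumerate}

The third statement follows from the transformation law of $\varrho$ and $J$. For the lower bounds, write $\phi=\sqrt\varrho\,u$ where $\varrho>0$. As $u$ is a unit vector, $(u,\Pi_au)$ is real, and the constraint becomes $(u,\Pi_au)=0$. Differentiating this relation gives $(\Pi_au,\Pi_bu)=(u,\Pi_a\Pi_bu)$. By Eq.~(\ref{vH}),
\begin{equation}\label{curv}
\mathrm{Im}\,(\Pi_au,\Pi_bu)=-\frac\hbar2\,\Omega^{ab}.
\end{equation}
Since $\Omega$ is invertible, the $2n$ vectors $\Pi_au$ are linearly independent over the reals. For a state of rank $r$ they lie in a space of complex dimension $r-1$, the orthogonal complement of $u$. Hence $r\ge n+1$. Equation~(\ref{curv}) also gives $\|\Pi_{q_j}u\|^2+\|\Pi_{p_j}u\|^2\ge\hbar$ for each $j$. Together with $M_{aa}=\hbar^2|\nabla R|^2+\varrho\sum_a\|\Pi_au\|^2$, this proves $\Delta\ge\Delta_{\min}$.

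To attain the bounds, we set $\phi=Ru$ and look for unit vectors $u(z)$ with Berry connection $\mathcal A$, in the spirit of the universal connections of Narasimhan and Ramanan \cite{NR1961}. Choose a smooth $f:\mathbb R\to(0,1/n)$ with $f'>0$, and let
\begin{equation}
u=e^{i\beta/\hbar}\Big(\sqrt{1-\textstyle\sum_ja_j},\ \sqrt{a_1}\,e^{ib_1/\hbar},\dots,\sqrt{a_n}\,e^{ib_n/\hbar}\Big),
\end{equation}
with $a_j=f(p_j)$, $b_j=q_j/f'(p_j)$ and $\beta=\sum_j(p_jq_j-a_jb_j)$. Because $b_j\,da_j=q_j\,dp_j$ for each $j$, we get $\hbar\,\mathrm{Im}\,(u,du)=d\beta+\sum_ja_jdb_j=\mathcal A$. This is a constrained state of rank $n+1$.

For the minimum of $\Delta$, we identify $\ell^2$ with $L^2(\mathbb R^n)$ and use the familiar coherent states
\begin{equation}\label{coherent}
u(z;\boldsymbol\zeta)=(\pi\hbar)^{-n/4}\exp\Big[-\frac{|\mathbf q-\boldsymbol\zeta|^2}{2\hbar}+\frac i\hbar\,\mathbf p\cdot(\mathbf q-\boldsymbol\zeta)\Big].
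\end{equation}
Here $\Pi_{p_j}u=(q_j-\zeta_j)u$ and $\Pi_{q_j}u=i(q_j-\zeta_j)u$. These vectors are orthogonal to $u$ and have squared norm $\hbar/2$, which completes the proof.

\section{Consistency of the extension to hybrid systems}\label{sec:hybrid}

\subsection{The systems considered}

Let $H(z)$ now be an operator on a quantum Hilbert space $\mathcal H_Q$. We consider two classes, and assume $\|H_a(z)\|\le \mathrm{const}\,(1+|z|)$ in both.
\begin{itemize}
\item[(A)] $\mathcal H_Q=\mathbb C^N$, and $H(z)$ is a smooth Hermitian matrix.
\item[(B)] $\mathcal H_Q=L^2(\mathbb R^d)$, and $H=H_C(z)-\frac{\hbar^2}{2m_Q}\nabla_x^2+V(\mathbf q,\mathbf x)$. Here $H_C$ is smooth, $V$ is bounded together with all its derivatives, and quantum wavefunctions have all their derivatives in $L^2$.
\end{itemize}
The hybrid state $\psi(z)\in\ell^2\otimes\mathcal H_Q$ obeys $i\hbar\,\partial_t\psi=\Op_H\psi$ \cite{RBU2025,BGT2019}, that is,
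\begin{equation}\label{eom}
\partial_t\psi+X_H^a\partial_a\psi=-\frac i\hbar\,(H-\mathbf p\cdot\nabla_pH)\,\psi .
\end{equation}
Equations~(\ref{moments})--(\ref{D}) apply with $\psi$ in place of $\phi$, and $\varrho$ is then the classical marginal of Ref.~\cite{RBU2025}. We write $\langle\cdot\rangle_\chi$ for the expectation value in a unit vector $\chi\in\mathcal H_Q$.

Equation~(\ref{eom}) is symmetric hyperbolic, with the conservation law $\partial_t\varrho+\partial_a(\psi,X_H^a\psi)=0$. We use the standard consequences of the energy method \cite{F1954}. Smooth data have a unique smooth solution, the norm is conserved, and the propagation speed in $z$ is bounded by $\|X_H\|$. The solution depends smoothly on any parameter that enters the data and coefficients smoothly. In class (B), the Laplacian commutes with all derivatives and drops out of each energy estimate.

\subsection{An error bound for general interactions}

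Let $L$ be the supremum over $z$ of the norm of the Hessian $(H_{ab})$, viewed as an operator on $\mathbb C^{2n}\otimes\mathcal H_Q$.

\medskip
\noindent\textbf{Result 2.} \textit{If $L$ and the initial value $\Delta_0$ are finite, then for $t\ge0$}
\begin{equation}\label{bound}
\Big|\langle\Op_F\rangle_t-\int dz\,\varrho_tF\Big|\le e^{Lt}\sqrt{\Delta_0}\,\Big(\int dz\,\varrho_t|\nabla F|^2\Big)^{1/2}.
\end{equation}

To see this, we use Eq.~(\ref{vH}) and $\Omega^2=-1$ to find
\begin{equation}\label{PiH}
[\Pi_a,\Op_H]=-i\hbar H_a-i\hbar(\partial_aX_H^b)\Pi_b+i\hbar H_a=-i\hbar(\partial_aX_H^b)\Pi_b ,
\end{equation}
which holds even though $H$ is operator-valued. The functions $\Pi_a\psi$ therefore solve Eq.~(\ref{eom}) with the source $-(\partial_aX_H^b)\Pi_b\psi$, so that
\begin{equation}
\partial_tM_{aa}+\partial_c(\Pi_a\psi,X_H^c\Pi_a\psi)\le2L\,M_{aa}.
\end{equation}
We integrate over a ball that shrinks at the propagation speed and let its radius tend to infinity. This gives $\Delta_t\le e^{2Lt}\Delta_0$. Equation~(\ref{bound}) now follows from Eq.~(\ref{expect}) and the Cauchy-Schwarz inequality.

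For the product of the state built from Eq.~(\ref{coherent}) with any $\chi$, we have $\Delta_0=\Delta_{\min}$. Thus, for fixed $R$ with $\nabla R\in L^2$ and fixed $F$, Eq.~(\ref{central}) holds up to $O(\sqrt\hbar\,e^{Lt})$.

\subsection{Which interactions are exactly consistent? An algebraic criterion}

The next statement, proved in Appendix~\ref{app}, shows that the error cannot be removed by a better choice of classical states.

\medskip
\noindent\textbf{Result 3.} \textit{Let $H$ belong to class (A) or (B), and let $\phi$ be any classical state. Let $U$ be an open ball containing a point at which $\varrho>0$ and $[H,H_a]\neq0$ for some $a$. For almost every $\chi$ in class (A), and for every nowhere vanishing $\chi$ in class (B), there are constants $c,s>0$ with the following property. For each sufficiently small $\epsilon>0$ there are a canonical transformation $\Phi_\epsilon$ supported in $U$ and an observable $0\le F_\epsilon\le1$ such that the solution with initial value $\phi^{\Phi_\epsilon}\otimes\chi$ satisfies}
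\begin{equation}\label{negative}
\langle\Op_{F_\epsilon}\rangle_{t=\epsilon s}\le-\frac c\epsilon .
\end{equation}

The transformation preserves the rank, the constraint and the sign of the initial $D$. What it does is to make $M$ large and rapidly varying. By Eq.~(\ref{product}), a noncommuting interaction then feeds $M$ into $D$. This leads to a complete criterion.

\medskip
\noindent\textbf{Result 4.} \textit{Let $H$ be real analytic and of class (A), or of class (B). The following are equivalent.}
\begin{enumerate}
\item \textit{$[H(z),H(z')]=0$ for all $z$ and $z'$. In class (B), this means $V=V_1(\mathbf q)+V_2(\mathbf x)$.}
\item \textit{Equation~(\ref{central}) holds at all times for every initial state $\phi\otimes\chi$ with $\phi$ constrained.}
\item \textit{There is a nonempty set of classical states, invariant under compactly supported canonical transformations, such that $D_t\ge0$ for all $t\ge0$ whenever the initial state is $\phi\otimes\chi$ with $\phi$ in this set.}
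\end{enumerate}

Assume the first condition. In class (B) the two sectors are uncoupled. In class (A) we have $H=\sum_jh_j(z)E_j$ with constant orthogonal projectors $E_j$, and each $E_j\psi$ evolves with the scalar Hamiltonian $h_j$, as in Ref.~\cite{GT2020}. In both cases, Result 1 gives the second condition. The second condition implies the third, because the constrained states form a nonempty invariant set.

Now assume that the first condition fails. Then $[H,H_a]\ne0$ at some point. In class (B) this is immediate. In class (A), the lemma at the start of Appendix~\ref{app} would otherwise make the values of $H$ commute on a ball, and hence everywhere by analyticity. Given a state in the set, a compactly supported canonical transformation moves a point with $\varrho>0$ to this point. Result 3 then contradicts the third condition, and the equivalence is proved.

\textit{This settles the question of Ref.~\cite{GT2022}.} The single wavefunctions with $D>0$ form an invariant set. It is not empty: the positive function $\phi$ with $\phi^2\propto e^{-|\mathbf q|^2}(1+|\mathbf p|^2)^{-(n+1)/2}$ has $D=(n+1)\varrho/(1+|\mathbf p|^2)$. Hence, for \textit{every} noncommuting Hamiltonian in Result 4, there is a factorized hybrid wavefunction whose classical density is initially positive and later takes negative values.

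\subsection{An example: measuring a qubit with a classical pointer}

We add a transverse field to the model of Ref.~\cite{RBU2025},
\begin{equation}
H=\frac{p^2}{2m_C}+V_C(q)+(B_0+\kappa p)\,\hat\sigma_3+B_1\hat\sigma_1 ,
\end{equation}
with $V_C$ smooth and $V_C''$ bounded. The pointer starts in a constrained state with density $\varrho_0$, and the qubit has populations $w_\pm$.

For $B_1=0$, no term needs to be neglected. Let $\varrho_t^\pm$ be $\varrho_0$ transported by the flow of $p^2/2m_C+V_C\pm\kappa p$. Then
\begin{equation}
D_t=\varrho_t=w_+\varrho_t^++w_-\varrho_t^- .
\end{equation}
By the Cauchy-Schwarz inequality, the off-diagonal element of the qubit density matrix is at most $\sqrt{w_+w_-}\int dz\,\sqrt{\varrho_t^+\varrho_t^-}$ in modulus. It vanishes once the two pointer distributions separate.

For $\kappa B_1\ne0$, we have $[H,\partial_pH]\ne0$ everywhere. The double commutator used in Appendix~\ref{app} equals $-4\kappa^2B_1\hat\sigma_1$. Thus Result 3 applies to every pointer state and every $\chi$ with $\langle\hat\sigma_1\rangle_\chi\neq0$, however weak the field is. Result 2 also applies, with $L=\max(1/m_C,\sup|V_C''|)$ independent of $\kappa$, $B_0$ and $B_1$.

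\subsection{A second example: negative energy of a classical oscillator}

For coupled oscillators, the failure can be seen in closed form and without any canonical transformation. The following model lies outside classes (A) and (B), and we treat it directly. Let $h=\frac12(q^2+p^2)$ and $H=h+\frac12(\hat x^2+\hat k^2)+g(q\hat x+p\hat k)$, with $[\hat x,\hat k]=i\hbar$ and $g>0$. Equation~(\ref{vH}) gives
\begin{equation}
\Op_h=\tfrac12\big(\Op_q^2+\Op_p^2\big)-\tfrac12\,\Pi_a\Pi_a .
\end{equation}
The $\Pi_a$ commute with $\Op_q$ and $\Op_p$, so $\Delta$ is conserved. The pairs $(\Op_q,\Op_p)$ and $(\hat x,\hat k)$ are resonant modes, which exchange their excitations at $t=\pi/2g$. If the quantum oscillator starts in its ground state and the classical one in any rapidly decaying constrained state, Result 1 gives at that time
\begin{equation}
\langle\Op_h\rangle=\tfrac12(\hbar-\Delta_0)\le-\frac{\hbar^2}{2}\int dz\,|\nabla\sqrt{\varrho_0}|^2<0 ,
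\end{equation}
although $h\ge0$.

\section{Summary and remarks on the scope of the results}

For classical systems, the dual role of the van Hove operators can be realized exactly with ordinary density operators, and the constraint requires rank $n+1$. For hybrid systems it survives approximately, with the error of Eq.~(\ref{bound}). It survives exactly for commuting Hamiltonians, which include ideal measurements. For all other Hamiltonians covered by Result 4, no canonically invariant restriction on the classical states keeps the expectation values of non-negative observables non-negative. This includes a classical and a quantum particle coupled by any nonconstant potential $V(\mathbf q-\mathbf x)$ of class (B).

The marginal $\varrho$ is always non-negative. What fails is that the van Hove operators measure it, so the hybrid theories of Refs.~\cite{RBU2025} and \cite{BGT2019} assign different classical statistics to the same solution. The proofs do not assume that the classical observables commute or form a product algebra, which are hypotheses that hybrid van Hove theory is known to evade \cite{RBU2026}.

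Our results concern smooth normalizable states. They cover smooth regularizations of the single-trajectory states of Ref.~\cite{RBU2026}, but not the singular states themselves. They also do not apply to the nonlinear model of Ref.~\cite{GT2022}, which enforces positivity by changing the equation of motion.

\appendix

\section{Proof of Result 3}\label{app}

\subsection{Reduction to three cases}

\noindent\textbf{Lemma.} \textit{If a smooth Hermitian matrix $A(z)$ commutes with all its first derivatives on a ball, then its spectral projectors are constant on a smaller ball.}

\medskip
Near a point where the number of distinct eigenvalues is maximal, $A=\sum_j\alpha_jE_j$ with smooth $\alpha_j$ and $E_j$. Differentiating $AE_k=\alpha_kE_k$ gives $0=E_jA_cE_k=(\alpha_k-\alpha_j)E_j\partial_cE_k$ for $j\ne k$. These relations, their adjoints and $E_k(\partial_cE_k)E_k=0$ imply $\partial_cE_k=0$. This proves the lemma.

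We claim that there is a ball $U'\subset U$ on which $\varrho>0$ and one of the following holds.
\begin{itemize}
\item[(I)] Some $[H_b,H_d]$ is nowhere zero.
\item[(II)] All $[H_b,H_d]$ vanish, and some $[H_b,H_{cd}]$ is nowhere zero.
\item[(III)] $H=K+h(z)$, where $K$ is constant and the values of $h$ are bounded and commute with each other. For some fixed $b$, $[[H_b,K],H_b]$ is nowhere zero.
\end{itemize}
First shrink $U$ so that $\varrho>0$ and $[H,H_a]\ne0$ throughout, for one fixed $a$. In class (B), case (III) holds with $K=-\hbar^2\nabla_x^2/2m_Q$, since $[[H_a,K],H_a]=\hbar^2|\nabla_xV_a|^2/m_Q$.

In class (A), suppose that neither (I) nor (II) holds on any smaller ball. Then all $[H_b,H_d]$ and $[H_b,H_{cd}]$ vanish. By the lemma, there is a ball on which all $H_b$ have constant, mutually commuting spectral projectors. Taking for $K$ the value of $H$ at its center gives the decomposition in (III). Moreover $[H_a,K]=[H_a,H]\neq0$. Commutation with a Hermitian matrix is a diagonalizable map, so the double commutator is nonzero as well. This proves the claim.

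The functions $\Pi_{q_1}\phi$ and $\Pi_{p_1}\phi$ cannot both vanish on $U'$, because $[\Pi_{q_1},\Pi_{p_1}]=-i\hbar$. Hence there is a point $z_*\in U'$ with $M(\nu,\nu)>0$, where $\nu$ is the unit vector along $q_1$ or $p_1$. Let $\ell=p_1$ or $\ell=-q_1$, respectively, so that $X_\ell=\nu$. At $z_*$, define the real tensors
\begin{equation}
C_{bd}=\frac i\hbar\langle[H_b,H_d]\rangle_\chi,\qquad T_{bcd}=\frac i\hbar\langle[H_b,H_{cd}]\rangle_\chi,\qquad B_{bd}=\frac1{\hbar^2}\langle[[H_b,K],H_d]\rangle_\chi
\end{equation}
in cases (I), (II) and (III), respectively. The tensor $C$ is antisymmetric. The tensor $T$ is totally symmetric, as one sees by differentiating $[H_b,H_c]=0$. The tensor $B$ is symmetric by the Jacobi identity. The relevant tensor is nonzero for the $\chi$ specified in Result 3, and we fix such a $\chi$.

\subsection{Time derivatives of the density for a product state}

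Let the initial state be the product of any classical state with $\chi$. Write $\partial^b=\Omega^{ba}\partial_a$ and
\begin{equation}
N^{cd}=M_{ab}\Omega^{ac}\Omega^{bd},\qquad Y=\partial_c(N^{cd}H_d).
\end{equation}
For an operator-valued $G$ with compact support in $z$, we insert an orthonormal basis of $\mathcal H_Q$ and apply Eq.~(\ref{product}) to the matrix elements. This gives, at $t=0$,
\begin{equation}\label{comm}
\frac1{i\hbar}\langle[\Op_G,\Op_H]\rangle=\int dz\,D_0\Big\langle\frac{[G,H]}{i\hbar}+\frac{\{G,H\}-\{H,G\}}2\Big\rangle_\chi-\frac1{i\hbar}\int dz\,\langle[G,Y]\rangle_\chi ,
\end{equation}
where we integrated by parts in the last term. The first integral contains the Aleksandrov-Gerasimenko bracket \cite{A1981}.

For scalar $F$, we have $[\Op_F,\Op_H]=i\hbar\Op_G$ with $G=F_a\Omega^{ab}H_b$. Thus the first time derivative of $\langle\Op_F\rangle$ at $t=0$ is $\int dz\,D_0\langle G\rangle_\chi$, and the second is given by Eq.~(\ref{comm}). In case (III), with $F$ supported in $U'$, we also have
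\begin{equation}
[\Op_G,\Op_H]=i\hbar\Op_{G'},\qquad G'=\{G,h\}+\frac1{i\hbar}[G,K].
\end{equation}
The third derivative is then Eq.~(\ref{comm}) with $G'$ in place of $G$, and $\{G,h\}$ commutes with $Y$.

Moving all derivatives off $F$, and using $\Omega^{ab}H_{ab}=0$, we obtain
\begin{equation}\label{Dk}
\partial_t^kD\big|_{t=0}=\mathcal L_kD_0+\mathcal R_k
\end{equation}
for $k\le2$, and also for $k=3$ in case (III). Here $\mathcal L_k$ is a differential operator of order at most $k$, with smooth coefficients that depend only on $H$ and $\chi$. Furthermore $\mathcal R_0=\mathcal R_1=0$, and
\begin{equation}\label{R}
\mathcal R_2=\frac i\hbar\langle[H_b,\partial^bY]\rangle_\chi,\qquad \mathcal R_3=\frac1{\hbar^2}\langle[[H_b,K],\partial^bY]\rangle_\chi .
\end{equation}
In case (III), $\mathcal R_2=0$. We record the expansion
\begin{equation}\label{dY}
\partial^bY=(\partial^b\partial_cN^{cd})H_d+(\partial_cN^{cd})\,\Omega^{ba}H_{ad}+(\partial^bN^{cd})H_{cd}+N^{cd}\partial^bH_{cd}.
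\end{equation}

\subsection{The canonical transformations}

Choose $\mu>0$ so that the ball of radius $4\mu$ about $z_*$ lies in $U'$ and $M(\nu,\nu)>0$ on it. Define
\begin{equation}
g(r)=\int_0^{\mu\sin r}dr'\,\sqrt{M(\nu,\nu)(z_*+r'\nu)},
\end{equation}
which is invertible near $0$. Let $S(y)$ be a polynomial on $\mathbb R^{2n}$ with $S(0)=0$ and $dS(0)\ne0$, to be chosen at the end. By Darboux's theorem, there is a canonical map $\Theta$ defined near $0$, with $\Theta(0)=0$ and $g(\ell(\Theta(y)))=S(y)$.

This germ can be joined to its linear part through the maps $\Theta(\vartheta y)/\vartheta$, and then to the identity within the symplectic group. Cutting off the Hamiltonian of this path, we may assume that $\Theta$ is the time-one map of a time-dependent Hamiltonian $k$ supported in the unit ball. We extend $k$ periodically with respect to $2\pi\mathbb Z^{2n}$.

Let $\Phi_\epsilon$ be the time-one map of $\epsilon^2k(z/\epsilon)$, followed by that of $-\epsilon\mu\cos(\ell(z)/\epsilon)$. Both Hamiltonians are multiplied by a cutoff that is supported in $U'$ and equals one for $|z-z_*|\le3\mu$. For $\epsilon<\mu$, $|y|\le1$ and lattice points $z_0\in2\pi\epsilon\mathbb Z^{2n}$ with $|z_0-z_*|<\mu$, the cutoff plays no role, and
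\begin{equation}\label{cell}
\Phi_\epsilon(z_0+\epsilon y)=z_0+\epsilon\,\Theta(y)+\tau(y)\,\nu,\qquad \tau=\mu\sin(\ell\circ\Theta).
\end{equation}

The right side of Eq.~(\ref{cell}) defines a local canonical map for every $z_0$, whether or not it is a lattice point. We therefore treat $z_0$ as a continuous parameter and apply Eq.~(\ref{action}) to this local map. In the coordinates $y$, the closed form $d\gamma$ is smooth in $(y,z_0,\epsilon)$, including at $\epsilon=0$. If we normalize $\gamma$ to vanish at $y=0$, the transformed state is smooth in these variables too. At lattice points it agrees with $\phi^{\Phi_\epsilon}$ on $|y|\le1$, up to a constant phase.

The transformed $D_0$ is the composition of the original one with Eq.~(\ref{cell}), so $\mathcal L_kD_0=O(\epsilon^{-k})$. For $z_0=z_*$ and $y$ near $0$, pulling back $M$ gives
\begin{equation}\label{Nlimit}
\epsilon^2N^{cd}=S^cS^d+O(\epsilon),
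\end{equation}
and this expansion can be differentiated in $y$. Here and below, $S^c=\partial^cS$, $S^{bc}=\partial^b\partial^cS$ and so on, with derivatives taken with respect to $y$.

\subsection{The evolution on small scales}

For $v(y,s)=\psi(z_0+\epsilon y,\epsilon s)$, Eq.~(\ref{eom}) becomes
\begin{equation}\label{scaled}
\partial_sv+X_H^a\,\frac{\partial v}{\partial y^a}=-\frac{i\epsilon}{\hbar}\,(H-\mathbf p\cdot\nabla_pH)\,v ,
\end{equation}
with coefficients evaluated at $z_0+\epsilon y$. The coefficients and the data are smooth in $(z_0,\epsilon)$. By finite propagation speed, the data on $|y|\le1$ determine $v$ for $|y|\le\frac12$ and $0\le s\le s_0$, with $s_0>0$ independent of these parameters. On this region, $v$ is smooth in all variables. By Eq.~(\ref{D}), so is
\begin{equation}\label{W}
W:=\epsilon^2D(z_0+\epsilon y,\epsilon s)=i\hbar\,\Omega^{ab}\Big(\frac{\partial v}{\partial y^b},\frac{\partial v}{\partial y^a}\Big)+\epsilon\,\mathbf p\cdot\nabla_{y_p}\|v\|^2+(n+1)\epsilon^2\|v\|^2 ,
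\end{equation}
where the last expression defines $W$ at $\epsilon=0$. Equation~(\ref{Dk}) gives
\begin{equation}\label{Wk}
\partial_s^kW\big|_{s=0}=\epsilon^{k+2}\mathcal R_k+O(\epsilon^2).
\end{equation}

In cases (II) and (III), $W$ vanishes identically at $\epsilon=0$. Indeed, Eq.~(\ref{scaled}) then has the constant, commuting coefficients $X_H^a(z_0)$. Let $E$ be their joint spectral measure. The solution with initial value $\varphi\otimes\chi$ is $v(y,s)=\int\varphi(y-s\xi)\otimes dE(\xi)\chi$. Hence
\begin{equation}
W(y,s)=\int W(y-s\xi,0)\,d\langle E(\xi)\rangle_\chi=0
\end{equation}
by Eq.~(\ref{Wk}) with $k=0$. We set $\widetilde W=W$ in case (I), and $\widetilde W=W/\epsilon$ in cases (II) and (III). In all three cases, $\widetilde W$ is smooth up to $\epsilon=0$.

\subsection{Choice of $S$ and conclusion}

We evaluate at $y=0$ and $z_0=z_*$. Let $\omega=\Omega^{-1}$, so that $\partial_c=\omega_{ca}\partial^a$. Equation~(\ref{Nlimit}) and the identity $\partial_cS^c=0$ give, as $\epsilon\to0$,
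\begin{equation}
\epsilon^4\,\partial^b\partial_cN^{cd}\to\omega_{ca}\big(S^{bc}S^{ad}+S^cS^{abd}\big),\qquad \epsilon^3\,\partial^bN^{cd}\to S^{bc}S^d+S^cS^{bd}.
\end{equation}
The last three terms of Eq.~(\ref{dY}) are $O(\epsilon^{-3})$, $O(\epsilon^{-3})$ and $O(\epsilon^{-2})$. The symmetric tensors $S^c$, $S^{bc}$ and $S^{abd}$ at $y=0$ can be chosen freely, provided that the first is nonzero. Below, $\lambda=\pm1$, and the derivatives of $\widetilde W$ are taken at $s=\epsilon=0$.

In case (I), choose vectors $\xi,\eta$ with $\omega(\xi,\eta)\,C(\xi,\eta)\ne0$. They exist because both factors are nonzero polynomials. With $S^c=\xi^c$, $S^{bc}=\xi^b\xi^c+\lambda\eta^b\eta^c$ and $S^{abd}=0$, Eqs.~(\ref{R}) and (\ref{Wk}) give
\begin{equation}
\partial_s^2\widetilde W=2\lambda\,\omega(\xi,\eta)\,C(\xi,\eta).
\end{equation}

In case (II), the first term of Eq.~(\ref{dY}) commutes with $H_b$, and the second contributes a multiple of $\Omega^{ba}T_{bad}=0$. Choose $\xi$ with $T(\xi,\xi,\xi)\neq0$. With $S^c=\xi^c$ and $S^{bc}=\lambda\xi^b\xi^c$, the third term gives
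\begin{equation}
\partial_s^2\widetilde W=2\lambda\,T(\xi,\xi,\xi).
\end{equation}

In case (III), choose $\xi$ with $B(\xi,\xi)\ne0$, and $\eta$ with $\omega(\eta,\xi)\ne0$. With $S^c=\eta^c$, $S^{bc}=0$ and $S^{abd}=\lambda\xi^a\xi^b\xi^d$, we get
\begin{equation}
\partial_s^3\widetilde W=\lambda\,\omega(\eta,\xi)\,B(\xi,\xi).
\end{equation}

In each case, we fix $\lambda$ so that the displayed derivative is negative. By Eq.~(\ref{Wk}), $\widetilde W$ and its lower derivatives in $s$ vanish at $s=\epsilon=0$. Therefore $\widetilde W<0$ at $(y,z_0,\epsilon)=(0,z_*,0)$ for some small $s>0$. By continuity, there are $c_1>0$ and $0<\delta<\min(\mu,\frac12)$ such that $\widetilde W\le-c_1$ at this $s$ whenever $|y|$, $|z_0-z_*|$ and $\epsilon$ are less than $\delta$.

It follows that the solution with initial value $\phi^{\Phi_\epsilon}\otimes\chi$ satisfies $D(\cdot,\epsilon s)\le-c_1/\epsilon$ on the balls of radius $\delta\epsilon$ around all lattice points with $|z_0-z_*|<\delta$. These balls are disjoint and their number is of order $\epsilon^{-2n}$. For small $\epsilon$, their total volume therefore exceeds a constant $c_2>0$. Choose a smooth $F_\epsilon$ supported in their union, with $0\le F_\epsilon\le1$ and $\int dz\,F_\epsilon\ge c_2/2$. Equation~(\ref{expect}) then gives Eq.~(\ref{negative}) with $c=c_1c_2/2$, which completes the proof.

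\end{document}
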